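# Relaxation of driven bistable quantum systems at arbitrary damping strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a driven tunneling particle in an Ohmic heat bath is studied in the space of the $M$ lowest levels of the static potential, with no approximation for the influence functional. It is proved that the reduced density matrix forgets its preparation for every $M$, every damping strength, every positive temperature and every bounded driving force. No parameter has to be small. For an analytic cutoff of the spectral density, such as the Drude form, the convergence is exponential. For an exponential cutoff the worst-case deviation is of exact order $t^{-2}$. The asymptotic state is unique and is periodic for periodic driving. Without driving it is the reduced Gibbs state of the coupled system. The averaged Markovian master equation of Thorwart, Grifoni and Hänggi is recovered for small tunneling elements, with an error bound that is uniform in time.

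## I. Introduction

A particle in a double-well potential, coupled to a bath of oscillators, is the standard model of dissipative tunneling [1,2]. At low temperature two levels suffice to describe it. Higher temperatures or strong driving bring further levels into play, and tunneling then competes with vibrational relaxation.

Thorwart, Grifoni and Hänggi [3] treated this multilevel problem in the discrete variable representation (DVR). They derived a master equation within a generalized non-interacting cluster approximation (gNICA), and obtained from it a quantum relaxation rate and the asymptotic well populations. Their explicit results require second-order kernels, a Markov approximation and an average over the driving period. The first of these steps fails at weak damping. It also fails for large $M$, where the DVR points approach each other.

This leaves a basic question open. Does the exact dynamics relax when none of these approximations applies, how fast, and to which state? We obtain the following answers.

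1. The system forgets its preparation for all $M$, all damping strengths, all $T>0$ and all bounded driving forces. The loss of memory is exponential for analytic cutoffs, and at least as fast as $t^{-2}$ for the exponential cutoff used in Ref. [3] (Theorem 1).
2. The averaged rate equation of Ref. [3] is the limit of the exact dynamics for small tunneling elements, uniformly in time (Theorem 2).
3. The asymptotic state is unique. In the static case it is the reduced Gibbs state of system and bath (Theorem 3).
4. The exponent 2 is optimal (Theorem 4).

The proof of Theorem 1 uses the thermal noise as a control field. With a small but positive probability, the noise produces a pulse sequence that pins the particle until the bath has forgotten it, and that mixes the DVR sites in between. Such an event erases a fixed fraction of the memory. The main work is to show that the correlations carried by the bath past this event cannot restore the loss.

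Sections II and III introduce the model and two estimates for its path integral. Sections IV and V derive a renewal inequality for the memory. Section VI treats the relaxation rate and Sec. VII the asymptotic behavior. Section VIII concludes.

### A. Experiments

Multilevel tunneling is observed for the flux in SQUIDs [4] and for the magnetization of molecular magnets [5]. Superconducting circuits realize driven tunneling with Ohmic damping from weak to strong coupling [6]. These systems are not confined to a regime with a small parameter.

### B. Prior theoretical approaches

The approximation of Ref. [3] has been extended toward weak damping by including correlations between blips to linear order [7,8]. Trushechkin [9] derived related rate equations for ultrastrong coupling. These works do not give rigorous error bounds.

Rigorous results on return to equilibrium were obtained for weak coupling by Jakšić and Pillet, by Bach, Fröhlich and Sigal, by Dereziński and Jakšić, and by Fröhlich and Merkli [10]. De Roeck and Kupiainen [11] need only an integrable bath correlation function, again at weak coupling. The work closest to ours is that of Könenberg, Merkli and Song [12]. It proves ergodicity of the undriven spin-boson model at arbitrary coupling, provided that the tunneling element is small enough. Reviews are given in Ref. [13]. Several of these results also cover bath observables and non-Ohmic baths, which we do not treat. To our knowledge, no earlier proof for this model dispenses with a small parameter.

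We borrow several ideas. Ergodicity through controllability and a Doeblin-type bound is known for classical systems coupled to heat baths [14]. Section IV adapts the IMS localization formula [15] to the time axis. The pinning is a Zeno effect [16]. Expansions in a change of the bath correlation function appear in Ref. [17], and the ancilla technique of Lemma 1 is standard [18].

## II. The driven dissipative multilevel system

We set $\hbar=k_{\rm B}=1$ and $\beta=1/T$. The Hamiltonian is

$$
H_{\rm tot}(t)=H_0-q\,s(t)+\sum_j\Big[\frac{p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}\Big(x_j-\frac{c_j\,q}{m_j\omega_j^2}\Big)^2\Big]. \tag{1}
$$

Here $H_0$ and $q$ are the Hamiltonian and the position of a particle in a smooth confining potential, such as a biased quartic double well. Both are projected onto the $M\ge2$ lowest eigenstates. The force $s(t)$ is any measurable function with $|s(t)|\le s_0$.

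In the DVR [19], $q|\mu\rangle=q_\mu|\mu\rangle$ and

$$
H_0=\sum_\mu F_\mu|\mu\rangle\langle\mu|+V,\qquad V_{\mu\mu}=0,\qquad V_{\mu\nu}=\Delta_{\mu\nu}/2 .
$$

We use only two properties of these matrices. Both are proved in Appendix A.

- **(D1)** The eigenvalues $q_1<\dots<q_M$ are distinct.
- **(D2)** The graph with an edge wherever $V_{\mu\nu}\ne0$ is connected.

The spectral density is $J(\omega)=\eta\,\omega\,h(\omega)$ with $\eta>0$. We consider two kinds of cutoff.

- **(a)** $h(\omega)=e^{-|\omega|/\omega_c}$, as in Ref. [3].
- **(b)** $h$ is even and positive on the real axis. In a strip around that axis it is analytic and bounded by a constant times $(1+|\omega|)^{-2}$. The Drude and Gaussian cutoffs are examples.

The bath correlation function is

$$
C(t)=\int\frac{d\omega}{2\pi}\,G(\omega)e^{-i\omega t},\qquad G(\omega)=\frac{2J(\omega)}{1-e^{-\beta\omega}}>0 . \tag{2}
$$

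Appendix B shows that $C=C_0+C_1$, with the following properties. The part $C_1$ is the covariance of a classical stationary Gaussian force $\zeta(t)$, which vanishes in case (b). The spectrum $G_0$ of $C_0$ is continuous and strictly positive. With $\kappa=|C_0|$,

$$
\int_r^\infty\kappa(u)\,du\le c\,w(r),\qquad
w(r)=\begin{cases}(1+r)^{-2}&\text{(a)}\\ e^{-\omega_* r}&\text{(b)}\end{cases} \tag{3}
$$

for some $\omega_*>0$. In particular, $\int_0^\infty r\kappa(r)\,dr<\infty$. Positive constants $c,c'$ may change from line to line. They depend on the model and on $s_0$, but not on times or preparations.

A *preparation up to time $a$* is the following procedure. At some $t_0\le a$ the system and a finite-dimensional ancilla are in an arbitrary state, uncorrelated with the thermal bath. Up to time $a$ they are subject to an arbitrary Hamiltonian and to finitely many quantum channels, while $q$ remains coupled to the bath. After $a$ the evolution is given by Eq. (1). This includes factorized initial conditions as well as correlated ones.

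The quantity of interest is the *memory*

$$
D(r)=\sup\ \tfrac12\,\|\rho(a+r)-\rho'(a+r)\|_1 . \tag{4}
$$

The supremum runs over $a$, over forces with $|s|\le s_0$, and over the reduced states $\rho,\rho'$ produced by two preparations up to $a$. The function $D$ is nonincreasing, and it bounds the difference of any well population.

## III. The reduced density matrix in the discrete variable representation

### A. The influence functional

Write $X^{\rm L}\rho=X\rho$, $X^{\rm R}\rho=\rho X$ and $X^\times=X^{\rm L}-X^{\rm R}$. In the continuum limit, the Feynman–Vernon formula [20] reads

$$
\rho(t)=\mathcal T\exp\Big\{-i\!\int_{t_0}^t\! dt'H^\times(t')-\int_{t_0}^t\! dt'\!\int_{t_0}^{t'}\!dt''\,q^\times(t')\big[K(t',t'')q^{\rm L}(t'')-K^*(t',t'')q^{\rm R}(t'')\big]\Big\}\rho(t_0). \tag{5}
$$

Here $K(t',t'')=C(t'-t'')$ and $H=H_0+Eq^2-qs$, with $E=\pi^{-1}\int_0^\infty d\omega\,J/\omega$. The symbol $\mathcal T$ orders superoperators by their time labels.

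We shall also use Eq. (5) with other locally integrable $H$ and $K$, and with channels inserted. The series converges absolutely and is continuous in the $L^1$ norms of $H$ and $K$. Expanding it in $V$ gives the DVR path sum, in which $q^\times$ is the relative coordinate $\xi=q_\mu-q_\nu$.

Three properties are needed.

- **(F1)** If $K$ is a positive semidefinite kernel, the result is a density matrix. If superoperators $X_i^{\rm L}$ or $X_i^{\rm R}$ are inserted, its trace norm is at most $\prod_i\|X_i\|$.
- **(F2)** Adding a real positive semidefinite kernel to $K$ is the same as averaging over a classical Gaussian force with that covariance.
- **(F3)** If $K(t',t'')=0$ whenever $t''<t_1<t'$, the evolution factorizes at $t_1$.

For (F1), average $K$ over the cells of a time grid. The resulting positive matrix is the vacuum correlation matrix of linear Hermitian operators of finitely many oscillators. Equation (5) is then the partial trace of a unitary evolution, and one lets the grid become fine. Property (F2) is the Gaussian integral, and (F3) is immediate.

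### B. Histories

By (F2) we may use the kernel $C_0$ with the force $f=s+\zeta$, and average over $\zeta$ at the end. Fix $\zeta$, a final time $t$, and a system observable $0\le A\le1$.

An *$a$-history* is an evolution (5) of the system and an ancilla, started at some $t_0\le a$, with these properties:

1. $K$ is positive semidefinite. It equals $C_0(t'-t'')$ if both times exceed $a$, and $|K(t',t'')|\le\kappa(t'-t'')$ for $t''\le a<t'$.
2. Up to and including time $a$, the Hamiltonian is arbitrary and finitely many channels may act.
3. After $a$ the ancilla is idle and $H=H_0+Eq^2-qf$.

The *value* of a history is ${\rm tr}\,A\rho(t)$. Let $d(a)$ be the supremum of the difference between the values of two $a$-histories. An $a$-history is also a $b$-history for $b>a$. Hence $d$ is nondecreasing, and $d\le1$.

### C. Two estimates

In Eq. (5), the later end of every bath correlation carries a commutator. The following lemmas use this to bound errors by a multiple of the memory itself.

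**Lemma 1.** *In an $a$-history, insert $n$ superoperators $X_i^{\rm L}$ or $X_i^{\rm R}$, followed at time $t'$ by $Y^\times$ with $Y$ Hermitian. The resulting value has modulus at most*

$$
2^{n+1}\,\|Y\|\prod_i\|X_i\|\;d(\max\{a,t'\}).
$$

*Proof.* Let all norms be one. With $X_z=(X+z)/\sqrt8$ and $z\in\{\pm1,\pm i\}$,

$$
X\rho=2\sum_z z\,X_z\rho X_z^\dagger,\qquad \sum_zX_z^\dagger X_z=\tfrac12(X^\dagger X+1)\le1 .
$$

Complete the $X_z$ to a measurement by adding an outcome $z=0$. Then $X^{\rm L}$ is twice a measurement weighted by its outcome. The same holds for $X^{\rm R}$ by taking adjoints. Store all outcomes in the ancilla, and let $Z\in\{0,\pm1,\pm i\}$ be the product of the weights.

If $Y^2=1$, then $-iY^\times=\Phi_+-\Phi_-$, where $\Phi_\pm$ is conjugation by $e^{\mp i\pi Y/4}$. Every Hermitian contraction is a convex combination of such $Y$. The identity therefore holds in general, with channels $\Phi_\pm$.

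Now form two histories. At time $t'$ the first applies $\Phi_\pm$ and the second $\Phi_\mp$ if ${\rm Re}\,Z=\pm1$. Both do nothing if ${\rm Re}\,Z=0$. Their values differ by at most $d(\max\{a,t'\})$, and this difference is the contribution of ${\rm Re}\,Z$ divided by $2^n$. The contribution of ${\rm Im}\,Z$ is bounded in the same way. ∎

**Lemma 2.** *In an $a$-history, change $H$ by a Hermitian system operator $\delta H$ and change $K$ by $\delta K$. The new kernel need not be positive. Put*

$$
n(t')=\|\delta H(t')\|+\|q\|^2\int_{t_0}^{t'}|\delta K(t',t'')|\,dt'',\qquad N=\int_{t_0}^t n(t')\,dt' .
$$

*The term of order $m\ge1$ in the change of the value is at most*

$$
\frac{8\,(16N)^{m-1}}{(m-1)!}\int_{t_0}^t n(t')\,d(\max\{a,t'\})\,dt' . \tag{6}
$$

*The total change is at most $8e^{16N}$ times this integral.*

*Proof.* Expand Eq. (5) in $\delta H$ and $\delta K$, and order the $m$ vertices by the times $t'$ of their commutators. Keep the last commutator, and write all others as differences of left and right multiplications. In Lemma 1 the last vertex then contributes at most $8n(t')$, and each other vertex at most $16n(t')$. The ordered integral over the other vertices gives the factorial. ∎

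Both proofs apply unchanged to preparations, with $d(t')$ replaced by $D(t-t')$.

## IV. Decoupling of a time window

Consider a window $[a,b]$ of length $\Lambda$, with $t-a$ a positive multiple of $\Lambda$. We pass slowly from the given bath to an independent copy, and then to a second copy.

Let $\boldsymbol\phi=(\phi_1,\phi_2,\phi_3)$ be a unit vector with nonnegative components. It equals $(1,0,0)$ before $a$, $(0,1,0)$ in the middle third of the window, and $(0,0,1)$ after $b$. In the other two thirds it rotates at constant speed. For an $a$-history with kernel $K$ define

$$
\tilde K(t',t'')=\phi_1(t')\phi_1(t'')K(t',t'')+\sum_{i=2,3}\phi_i(t')\phi_i(t'')\,C_0(t'-t''). \tag{7}
$$

This kernel is positive semidefinite and is admissible for a $b$-history. From the middle third on, it no longer contains $K$.

**Lemma 3.** *Replacing $K$ by $\tilde K$ changes the value by at most $\frac12\sum_je_j\,d(a+j\Lambda)$, where $1\le j\le(t-a)/\Lambda$. The numbers $e_j\ge0$ depend only on $\Lambda$ and the model, and*

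$$
\lim_{\Lambda\to\infty}\sum_{j=1}^\infty e_j=0,\qquad e_j\le c\,\Lambda\,w\big((j-2)\Lambda\big)\quad(j\ge3). \tag{8}
$$

*Proof.* By property 1 of a history, $\tilde K=[\boldsymbol\phi(t')\cdot\boldsymbol\phi(t'')]\,K$. The speed of $\boldsymbol\phi$ is at most $3\pi/(2\Lambda)$. With $r=t'-t''\ge0$ this gives

$$
|\tilde K-K|\le\kappa(r)\min\{1,13r^2/\Lambda^2\},
$$

and the difference vanishes unless $t'>a$ and $t''<b$. For given $r$, these two conditions confine $t'$ to an interval of length $\Lambda+r$. The number $N$ of Lemma 2 is therefore at most

$$
N_\Lambda=\|q\|^2\int_0^\infty(\Lambda+r)\min\{1,13r^2/\Lambda^2\}\,\kappa(r)\,dr .
$$

The integrand is at most $26\,r\kappa(r)$ and tends to zero pointwise. Hence $N_\Lambda\to0$.

Let $N_j$ be the part of this bound that comes from $a+(j-1)\Lambda<t'\le a+j\Lambda$. For $j\ge3$, Eq. (3) gives $N_j\le c\Lambda w((j-2)\Lambda)$. Lemma 2 and the monotonicity of $d$ prove the claim, with $e_j=16e^{16N_\Lambda}N_j$. ∎

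## V. The renewal inequality

### A. A pulse sequence that erases memory

A short pulse of force with integral $\theta$ acts as the kick $e^{i\theta q}$. Let

$$
\theta=\sum_{\mu<\nu}\pm\frac{\pi}{2(q_\nu-q_\mu)}
$$

with independent random signs. The average of $e^{i\theta(q_\mu-q_\nu)}$ then vanishes for $\mu\ne\nu$. The averaged kick is thus the channel $\mathcal P$ that deletes all off-diagonal DVR elements.

Our sequence consists of $M$ *holds* of length $L$, beginning at times $t_1<\dots<t_M$. They are separated by $M-1$ *releases* of length $\tau\le1/M$. Each hold begins and ends with a short *slot*, and contains further slots separated by gaps of length at most $\delta$. The total length of all slots is $\delta'$.

In slot $i$ we add the force $\theta_iv_i(t')$. The function $v_i$ is constant on the slot and has unit integral, and the $\theta_i$ are independent copies of $\theta$. The sequence is centered in the window, and $\Lambda$ is taken large enough that it fits into the middle third. No constant in this subsection or the next depends on $\Lambda$.

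Call the window *quiet* if the integral of $\zeta^2$ over its releases is at most $\zeta_0^2$. The threshold $\zeta_0$ is fixed in Appendix B.

**Lemma 4.** *There are a number $\vartheta>0$ and a pulse sequence with the following property. For a quiet window, take two $a$-histories, replace their kernels according to Eq. (7), add the pulses, and average over the $\theta_i$. The two values then differ by at most $(1-3\vartheta/4)\,d(b)$.*

*Proof.* We make three modifications. Each takes place before $b$, so Lemma 2 bounds its effect by a multiple of $d(b)$.

*(i) Switch off $V$ in the slots.* This has $N\le\|V\|\delta'$. All superoperators within a slot are now diagonal and commute with the kick. After averaging, every slot therefore contains the channel $\mathcal P$.

*(ii) Switch off $V$ in the gaps, one at a time.* Expand about the history in which $V$ is off in the given gap. The first-order term vanishes, because $\mathcal PV^\times\mathcal P=0$ and everything else in the gap commutes with $\mathcal P$. For $\delta\le1$, Eq. (6) bounds the higher orders by $c\,d(b)$ times the squared length of the gap. All gaps together cost at most $cL\delta\,d(b)$.

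*(iii) Delete all entries of $\tilde K$ that connect times on opposite sides of some $t_i$.* The new kernel is block diagonal and hence positive semidefinite. It is unchanged when $t'>b$. Entries whose later time lies in a hold have no effect on the value, since $q^\times\mathcal P=0$. The remaining deleted entries have $t''<t_i$ and $t'\ge t_i+L$ for some $i$. We may therefore apply Lemma 2 with

$$
N\le M\|q\|^2\int_L^\infty r\kappa(r)\,dr .
$$

By (F3), the modified evolution factorizes at each $t_i$, and the state there is diagonal. Its value is

$$
\sum_\mu A_\mu\,\big[\Pi^{(M-1)}\cdots\Pi^{(1)}P\big]_\mu . \tag{9}
$$

Here $P$ is the vector of populations at $t_1$. The stochastic matrix $\Pi^{(i)}$ describes hold $i$ and the following release. The number $A_\mu$ is the value obtained by starting in $|\mu\rangle$ at $t_M$. Only $P$ depends on the original history. Each $A_\mu$ is the value of a $b$-history, so $|A_\mu-A_\nu|\le d(b)$.

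To estimate $\Pi^{(i)}$, expand in $V$ during the release. Since $\xi=0$ in the hold, the exponent in the weight of any path has modulus at most

$$
c\tau+2\|q\|\int_{\rm release}|f|\,dt'+4\|q\|^2\tau\int_0^\infty\kappa\,dr\;\le\; c\sqrt\tau .
$$

We used $\int_{\rm release}|f|\le s_0\tau+\zeta_0\sqrt\tau$, which holds in a quiet window. The bound does not depend on $L$. It follows that

$$
\Pi^{(i)}_{\nu\nu}=1+O(\tau^2),\qquad
\Pi^{(i)}_{\mu\nu}=|V_{\mu\nu}|^2\tau^2\big[1+O(\sqrt\tau)\big]+O(\tau^3)\quad(\mu\ne\nu).
$$

Fix $\tau$ so small that the diagonal entries, and the entries with $V_{\mu\nu}\ne0$, are bounded below by a positive constant. By (D2), all entries of the matrix product in Eq. (9) then exceed some $\vartheta>0$. The two final distributions have total variation distance at most $1-\vartheta$. The two values (9) thus differ by at most $(1-\vartheta)d(b)$.

Finally choose $L$ large, and then $\delta$ and $\delta'$ small, so that (i)–(iii) together cost at most $\vartheta d(b)/8$ for each history. ∎

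### B. The pulses as a thermal fluctuation

**Lemma 5.** *There is $\alpha>0$ with the following property. For a quiet window, two $a$-histories with the kernels (7) have values that differ by at most $(1-\alpha)\,d(b)$. No pulses are added.*

*Proof.* Approximate each $v_i$ in $L^1$ by a real Schwartz function $u_i$ whose Fourier transform $\hat u_i$ has compact support. Since $G_0$ is continuous and positive, for small $\sigma>0$ we have

$$
\sigma^2\sum_i\int\frac{d\omega}{2\pi}\,\frac{|\hat u_i(\omega)|^2}{G_0(\omega)}\le1 .
$$

By the Cauchy–Schwarz inequality, the kernel

$$
C'(t',t'')=C_0(t'-t'')-\sigma^2\sum_iu_i(t')u_i(t'')
$$

is then positive semidefinite.

Let $K'$ be the kernel (7) with $C'$ in place of $C_0$ in the term $i=2$. Let $W(g)$ be the value with kernel $K'$ and the additional force $\phi_2\sum_ig_iu_i$. By (F2), the value with kernel $\tilde K$ is the average of $W(g)$ over independent Gaussian variables $g_i$ of variance $\sigma^2$.

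Both changes vanish after $b$, because they carry the factor $\phi_2$. Thus $W(g)$ is the value of a $b$-history. For the two given histories we obtain

$$
|W(g)-W'(g)|\le d(b)\quad\text{for every } g. \tag{10}
$$

Now take $g_i=\theta_i+y_i$, with independent $y_i$ uniform in $[-y_0,y_0]$. Compare $W(g)$ with the history of Lemma 4 that has the same $\theta_i$. Since $\phi_2=1$ on the slots, Lemma 2 applies with

$$
N\le\|q\|\sum_i\big(|\theta_i|\,\|u_i-v_i\|_1+y_0\|u_i\|_1\big)+\|q\|^2\sigma^2\sum_i\|u_i\|_1^2 .
$$

Choose first the $u_i$, and then $y_0$ and $\sigma$, so that the error is at most $\vartheta d(b)/8$. By Lemma 4, the average of $W-W'$ over this distribution of $g$ has modulus at most $(1-\vartheta/2)\,d(b)$.

This distribution has a bounded density with compact support. The Gaussian distribution is therefore a mixture that contains it with some weight $p\in(0,1)$. Applying Eq. (10) to the other component gives the bound

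$$
\big[(1-p)+p(1-\vartheta/2)\big]\,d(b).
$$

We may take $\alpha=p\vartheta/2$. ∎

### C. Iteration over windows

The number $\alpha$ may be very small, but it does not depend on $\Lambda$. By Eq. (8) we can now fix $\Lambda$ so large that

$$
\sum_je_j\le\alpha/4 .
$$

Put $d_k=d\big(t-(n-k)\Lambda\big)$ for $k=0,\dots,n$. Let $\chi_k=1$ if the window beginning at $t-(n-k)\Lambda$ is quiet, and $\chi_k=0$ otherwise. For quiet windows we combine Lemmas 3 and 5. For the others we use $d_k\le d_{k+1}$. In both cases

$$
d_k\le(1-\alpha\chi_k)\,d_{k+1}+\sum_{j=1}^{n-k}e_j\,d_{k+j},\qquad d_n\le1 . \tag{11}
$$

This renewal inequality is the central result of the derivation. It includes all intercluster correlations and all orders in $\Delta_{\mu\nu}$.

## VI. The quantum relaxation rate

### A. Arbitrary damping

**Theorem 1.** *Let $M\ge2$, $\eta>0$, $T>0$ and $s_0<\infty$ be arbitrary. There are constants $c,\Gamma>0$ such that, for all $r\ge0$,*

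$$
D(r)\le\frac{c}{(1+r)^2}\quad\text{in case (a)},\qquad D(r)\le c\,e^{-\Gamma r}\quad\text{in case (b)}. \tag{12}
$$

*Proof.* Take two preparations up to $a$, and put $t=a+r$ and $n=\lfloor r/\Lambda\rfloor$. We may assume $n\ge1$. For each $\zeta$ the preparations define two $a$-histories, whose values differ by at most $d_0$.

Iterating Eq. (11) bounds $d_0$ by a sum over increasing walks from $0$ to $n$. A step from $k$ either has length one and weight $1-\alpha\chi_k$, or has length $j$ and weight $e_j$.

By Appendix B, any $m$ given windows all fail to be quiet with probability at most $2^{-m}$. Write $1-\alpha\chi_k=(1-\alpha)+\alpha(1-\chi_k)$ and expand the product. For any set $\mathcal S$ of windows this gives

$$
\Big\langle\prod_{k\in\mathcal S}(1-\alpha\chi_k)\Big\rangle_\zeta\le(1-\alpha/2)^{|\mathcal S|}.
$$

The averaged sum over walks is thus at most

$$
\sum_{m\ge1}\ \sum_{j_1+\dots+j_m=n}\bar e_{j_1}\cdots\bar e_{j_m},\qquad \bar e_j=e_j+(1-\alpha/2)\,\delta_{j1}, \tag{13}
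$$

where $\sum_j\bar e_j\le1-\alpha/4$.

In case (a), $\bar e_j\le c/j^2$. One of the $m$ steps has length at least $n/m$. The inner sum is therefore at most $c\,m^3(1-\alpha/4)^{m-1}/n^2$, which is summable over $m$.

In case (b), $\bar e_j$ decays exponentially. Hence $\sum_j\bar e_je^{\Gamma\Lambda j}<1$ for some $\Gamma>0$, and the sum (13) is at most $c\,e^{-\Gamma\Lambda n}$.

The bounds are uniform in $A$, in the preparations and in the force. Taking suprema proves Eq. (12). ∎

The exact quantum relaxation rate, defined as $-\limsup_{r\to\infty}r^{-1}\ln D(r)$, is thus strictly positive for every analytic cutoff. For both kinds of cutoff, the integrated relaxation time $\int_0^\infty D(r)\,dr$ is finite.

### B. The Markovian limit

We next determine the dynamics explicitly in the regime addressed by the second-order gNICA. Replace $V$ by $\lambda V$, keep all other parameters fixed, and let $s(t)=s_0\sin\Omega t$ with $\Omega>0$. Introduce

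$$
Q(r)=S(r)+iR(r)=\frac1\pi\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}\Big[\coth\frac{\beta\omega}{2}\,(1-\cos\omega r)+i\sin\omega r\Big].
$$

With $\xi=q_\mu-q_\nu$, the averaged rates of Ref. [3] are

$$
\Gamma^{\rm av}_{\mu\nu}=\frac{\lambda^2|\Delta_{\mu\nu}|^2}{2}\int_0^\infty dr\,e^{-\xi^2S(r)}\,J_0\Big(\frac{2s_0\xi}{\Omega}\sin\frac{\Omega r}{2}\Big)\cos\big[(F_\nu-F_\mu)r-\xi^2R(r)\big] \tag{14}
$$

for $\mu\neq\nu$. The diagonal entries are such that each column sums to zero.

**Theorem 2.** *For a factorized initial state at time zero and $0<\lambda\le1$, the exact DVR populations $P(t)$ obey*

$$
\sup_{t\ge0}\big\|P(t)-e^{t\Gamma^{\rm av}}P(0)\big\|_1\le c\sqrt\lambda .
$$

*The constant may depend on $\Omega$.*

*Proof.* We work with the full kernel $C$. Since $P_\mu$ is conserved by the coupling to the bath,

$$
\dot P_\mu=-2\lambda\,{\rm Im}\sum_\nu\rho_{\mu\nu}V_{\nu\mu}. \tag{15}
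$$

Classify the paths that contribute to $\rho_{\mu\nu}(t)$, $\mu\ne\nu$, by the time $t-r$ of their last jump. The final stretch has a weight of modulus $e^{-\xi^2S(r)}$. Since $G$ is continuous and positive, $S(r)\ge cr$ for $r\ge1$.

The interaction of this stretch with the earlier path is the insertion

$$
\exp\Big\{-\xi\int_0^{t-r}dt''\big[k(t'')q^{\rm L}(t'')-k^*(t'')q^{\rm R}(t'')\big]\Big\},\qquad k(t'')=\int_{t-r}^tC(t'-t'')\,dt' .
$$

We have $\int|k|\le\int_0^\infty\min\{r,u\}\,|C(u)|\,du\le c\ln(2+r)$. By (F1), the insertion enlarges bounds by at most $(2+r)^c$. The contribution per unit $r$ is therefore at most $c\lambda e^{-c'r}$. The paths with no jump contribute at most $ce^{-c't}$.

Put $\ell=\lambda^{-1/2}$ and let $t\ge2\ell$. The range $r>t-\ell$ is exponentially small in $\ell$. For $r\le t-\ell$ we make the following replacements. The errors are stated as multiples of $c\lambda e^{-c'r}$, with powers of $r$ absorbed.

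1. Drop the interaction of the final stretch with times before $t-r-\ell$. This part of $\int|k|$ is at most $cr/\ell$, so the error is $1/\ell$.
2. Drop all jumps in $[t-r-\ell,t-r)$. By Duhamel's formula and (F1), the error is $\lambda\ell$.
3. Drop the paths that are off-diagonal throughout this interval. By the bound just derived, the error is $e^{-c'\ell}$.
4. The remaining paths stay in $(\nu,\nu)$ or $(\mu,\mu)$ during the interval, and do not interact with earlier times. They carry the weight $P_\nu(t-r-\ell)$ or $P_\mu(t-r-\ell)$. Replace it by the population at $t$, with error $\lambda\ell$.
5. Extend this diagonal interval to $-\infty$ in its interaction with the final stretch. The error is $1/\ell$.

Using $Q''=C$, $Q(0)=0$ and $Q'(0)=iE$, the weight of a final stretch that follows $(\nu,\nu)$ becomes

$$
B_{\mu\nu}(t,r)=\exp\Big\{-\xi^2Q(r)-i(F_\mu-F_\nu)r+i\xi\int_{t-r}^ts(t')\,dt'\Big\}.
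$$

We arrive at

$$
\rho_{\mu\nu}(t)=-i\lambda V_{\mu\nu}\int_0^\infty dr\,\big[B_{\mu\nu}P_\nu(t)-B^*_{\nu\mu}P_\mu(t)\big]+O(\lambda^{3/2}).
$$

Equation (15) now gives $\dot P=\Gamma(t)P+O(\lambda^{5/2})$, where

$$
\Gamma_{\mu\nu}(t)=2\lambda^2|V_{\mu\nu}|^2\,{\rm Re}\int_0^\infty B_{\mu\nu}\,dr .
$$

The period average of $\Gamma(t)$ is Eq. (14). Write $\Gamma(t)=\Gamma^{\rm av}+\dot Y(t)$, where $Y=O(\lambda^2)$ is periodic and has vanishing column sums. Then $\tilde P=P-YP$ obeys

$$
\dot{\tilde P}=\Gamma^{\rm av}\tilde P+O(\lambda^{5/2}),
$$

and the components of the remainder sum to zero.

By Appendix B, $\Gamma^{\rm av}_{\mu\nu}>0$ whenever $V_{\mu\nu}\ne0$. By (D2), $e^{t\Gamma^{\rm av}}$ therefore contracts vectors with zero sum by a factor $ce^{-c'\lambda^2t}$. The accumulated error is $O(\lambda^{1/2})$.

Finally, $|\rho_{\mu\nu}(t)|\le c(e^{-c't}+\lambda)$ at all times. During $t\le2\ell$, both $P(t)$ and $e^{t\Gamma^{\rm av}}P(0)$ thus change only by $O(\lambda)$. ∎

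## VII. Results: Asymptotic populations and long-time tails

### A. The asymptotic state

**Theorem 3.** *Let $s(t)$ be given for all times. There is a unique family of states $\rho_\infty(t)$ such that every preparation up to any time $a$ satisfies*

$$
\|\rho(t)-\rho_\infty(t)\|_1\le2D(t-a)\qquad(t\ge a).
$$

*If $s$ is periodic, $\rho_\infty$ has the same period. If $s$ is constant, $\rho_\infty$ is the continuum limit $\rho_\beta$ of ${\rm tr}_{\rm B}\,e^{-\beta H_{\rm tot}}/{\rm tr}\,e^{-\beta H_{\rm tot}}$.*

*Proof.* Factorized starts at any two times before $a$ are preparations up to $a$. By Theorem 1, the state at time $t$ therefore converges as the starting time tends to $-\infty$. The limit obeys the stated bound and is unique. Uniqueness implies periodicity.

Now let $s$ be constant. For a finite bath the total Gibbs state is stationary. Represent it by an imaginary-time branch $0\le u\le\beta$, attached to Eq. (5) at time zero. Wick's theorem connects this branch to real times through the vertices

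$$
i\,q^\times(t')\,q(u)\,C(-t'-iu).
$$

All series converge absolutely, so the identity expressing stationarity passes to the continuum limit. The normalization is bounded away from zero by Eq. (16) below.

Expand in the connecting vertices. The zeroth order is the evolution $\rho(t)$ from a factorized start in $\rho_\beta$. In order $m$, the imaginary-time branch supplies an initial system matrix of trace norm at most $c\|q\|^m$, with $c$ independent of $m$. This matrix is a linear combination of four density matrices, with coefficients bounded by its trace norm. The real-time branch contains $m$ commutators.

Apply Lemma 1 for preparations, and sum over $m$ as in Lemma 2. The result is

$$
\big|{\rm tr}\,A\rho_\beta-{\rm tr}\,A\rho(t)\big|\le c\int_0^ty(t')\,D(t-t')\,dt',\qquad y(t')=\int_0^\beta|C(-t'-iu)|\,du .
$$

The function $y$ is integrable by Appendix B, and $D\to0$. The right side thus tends to zero, which gives $\rho_\infty=\rho_\beta$. ∎

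In the static case, the exact asymptotic population of the left well is therefore $\sum_{q_\mu<0}\langle\mu|\rho_\beta|\mu\rangle$ at every damping strength.

We shall also need the partition function $Z(\varepsilon)$ for a constant force $\varepsilon$, divided by that of the free bath. Its imaginary-time series shows that it is an entire function of $\varepsilon$. The Gibbs variational principle, with $|\mu\rangle\langle\mu|$ times the free thermal bath as trial state, gives

$$
Z(\varepsilon)\ge c\,e^{\beta\varepsilon q_\mu}\quad\text{for every }\mu\text{ and real }\varepsilon. \tag{16}
$$

### B. The tail for an exponential cutoff

**Theorem 4.** *In case (a), for any $s_0>0$, there is $c>0$ such that $D(r)\ge c/r^2$ for all large $r$.*

*Proof.* The equilibrium position $\bar q(\varepsilon)=T\,\partial_\varepsilon\ln Z$ is real analytic. It is not constant, by Eq. (16) for $\mu=1$ and $\mu=M$. We can thus choose $|\varepsilon|<s_0$ with $\bar q\,'(\varepsilon)\ne0$, and we apply this constant force.

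Consider two preparations up to time zero, labeled by $\nu=1$ and $\nu=M$. In each, the particle is kept in $|\nu\rangle$ with $V$ switched off, and is then reset to $|1\rangle$. Let the starting time tend to $-\infty$. By Eq. (5), the subsequent evolution is that from a factorized start in $|1\rangle$ under the force $\varepsilon+q_\nu\gamma(t')$, where

$$
\gamma(t')=-2\int_{t'}^\infty{\rm Im}\,C(u)\,du=\frac{2\eta}{\pi}\,\frac{\omega_c}{1+\omega_c^2t'^2}.
$$

The two mean positions at time $t$ differ by at most $cD(t)$.

On $[t/2,t]$, replace this force by the constant $\varepsilon_\nu=\varepsilon+q_\nu\gamma(t)$. For large $t$ we have $|\varepsilon_\nu|\le s_0$. By Lemma 2 and Theorem 1, the mean position changes by at most

$$
c\,t^{-3}\int_0^{t/2}rD(r)\,dr=O(t^{-3}\ln t).
$$

Regard everything before $t/2$ as a preparation. By Theorem 3, the mean position is now within $cD(t/2)$ of $\bar q(\varepsilon_\nu)$. Hence

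$$
|\bar q(\varepsilon_M)-\bar q(\varepsilon_1)|\le cD(t/2)+O(t^{-3}\ln t).
$$

The left side is at least $c'/t^2$ for large $t$, which proves the claim. ∎

For the spectral density of Ref. [3], no exponential bound can therefore hold uniformly over preparations and forces. For small $\lambda$, the rate matrix (14) describes the decay to within the error of Theorem 2, and the algebraic tail lies below that error.

## VIII. Conclusions and outlook

Relaxation of the driven Ohmic multilevel system has been established with no restriction on the number of levels, the damping, the tunneling elements, or the amplitude and frequency of a bounded force. Only a positive temperature is required. The asymptotic state is unique and, without driving, thermal. The cutoff decides whether the worst-case approach is exponential or algebraic. The rate equation of Ref. [3] emerges as a limit with a controlled error.

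The constants in Theorem 1 follow from the construction, but they rest on a very rare fluctuation and are not useful as numerical estimates. We have not obtained a closed formula for the rate at intermediate damping. The bounds are not uniform as $M\to\infty$ or $T\to0$, and they concern the reduced state only. Super-Ohmic baths are not covered, because the pulses of Sec. V use noise at zero frequency.

## Appendix A: Properties of the DVR

Let $\psi_1,\psi_2,\dots$ be the real eigenfunctions of the particle. Their energies are nondegenerate. We use Gelfand's approach to Sturm's theorem [21].

The determinant $\det[\psi_i(x_j)]_{i,j\le k}$ is the ground state of $k$ noninteracting fermions in the potential. It is thus the Dirichlet ground state of the connected region $x_1<\dots<x_k$, and does not vanish there. This has two consequences.

First, a nonzero combination of $\psi_1,\dots,\psi_k$ has at most $k-1$ zeros. Second, for any $k<M$ points, the determinant of order $k+1$ gives a combination of $\psi_1,\dots,\psi_{k+1}$ that changes sign exactly at these points. A continuous function with finitely many zeros that is orthogonal to $\psi_1,\dots,\psi_M$ must therefore change sign at least $M$ times.

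Let $\varphi$ be a real eigenvector of the projected position operator, with eigenvalue $q_\mu$. Then $(x-q_\mu)\varphi(x)$ is orthogonal to $\psi_1,\dots,\psi_M$, so $\varphi$ has $M-1$ zeros different from $q_\mu$. It follows that $\varphi(q_\mu)\ne0$, and that $\varphi$ has a nonzero component along $\psi_M$.

A degenerate eigenvalue would admit an eigenvector with $\varphi(q_\mu)=0$. This proves (D1).

If the graph were disconnected, the space would split into two orthogonal subspaces spanned by DVR states and invariant under $H_0$. The state $\psi_M$ would lie in one of them, and the DVR states of the other would be orthogonal to it. This proves (D2).

## Appendix B: The bath correlation function

*Case (a).* Put $1/\omega_1=\beta+1/\omega_c$. Since $\omega/(1-e^{-\beta\omega})\ge Te^{-\beta|\omega|}$, we have $G(\omega)\ge2\eta Te^{-|\omega|/\omega_1}$. Define

$$
G_1(\omega)=2\eta T\,\frac{\omega_1}{\omega_c}\,e^{-|\omega|/\omega_1}.
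$$

This is an even spectrum, so it belongs to a classical force $\zeta$. As $\omega_1<\omega_c$, the difference $G_0=G-G_1$ is positive.

The derivatives of $G$ and $G_1$ have the same jump, $-4\eta T/\omega_c$, at zero. Hence $G_0$ is continuously differentiable. On each half-line it is smooth, with exponentially decaying derivatives. Three integrations by parts give $|C_0(t)|\le c(1+|t|)^{-3}$, and thus Eq. (3). Two integrations by parts, applied to $G(\omega)e^{-\omega u}$, give $|C(t-iu)|\le c(1+|t|)^{-2}$ uniformly for $0\le u\le\beta$.

*Case (b).* Take $G_1=0$. In a strip $|{\rm Im}\,\omega|\le\omega_*<2\pi T$, the function $G(\omega)e^{-\omega u}$ is analytic and bounded by $c(1+|\omega|)^{-1}$, uniformly for $0\le u\le\beta$. By the Paley–Wiener theorem, $e^{\omega_*|t|}C(t-iu)$ is square integrable uniformly in $u$. The Cauchy–Schwarz inequality gives Eq. (3) and the integrability of $y$.

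*Quiet windows.* In case (b) all windows are quiet, with $\zeta_0=0$. In case (a), let $I$ be the union of the releases in $m$ windows, so that $|I|\le m$. The covariance operator of $\zeta$ on $L^2(I)$ has eigenvalues $x_j\le G_1(0)$, with $\sum_jx_j\le mC_1(0)$. For $z=1/[4G_1(0)]$,

$$
\Big\langle e^{z\int_I\zeta^2}\Big\rangle_\zeta=\prod_j(1-2zx_j)^{-1/2}\le e^{2zmC_1(0)} .
$$

Choose $\zeta_0^2=2C_1(0)+4G_1(0)\ln2$. By Markov's inequality, all $m$ windows fail to be quiet with probability at most $2^{-m}$.

*Positivity of the rates.* Graf's addition theorem for $J_0$ turns Eq. (14) into

$$
\Gamma^{\rm av}_{\mu\nu}=\frac{\pi\lambda^2|\Delta_{\mu\nu}|^2}{2}\sum_kJ_k^2(s_0\xi/\Omega)\,\wp(F_\nu-F_\mu+k\Omega),\qquad
\wp(x)=\int\frac{dr}{2\pi}\,e^{ixr-\xi^2Q(r)} .
$$

The function $\wp$ is the continuous density of an infinitely divisible distribution with Lévy density $\xi^2G(\omega)/(2\pi\omega^2)>0$. Split off a compound Poisson factor whose jump density is bounded, continuous and positive everywhere. Its one-jump term shows that $\wp(x)>0$ for all $x$. Hence $\Gamma^{\rm av}_{\mu\nu}>0$ whenever $\Delta_{\mu\nu}\ne0$.
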